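\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{pretheorem}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation by analytic families]{A negative result on the
approximation of functional compacts by analytic families, by way of
the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irigoyen proved that an entire family of functions with $N$ parameters,
of controlled growth, cannot approximate the H\"older ball
$\Lambda_l(I^s)$ to an order better than $(N\log N)^{-l/s}$, uniformly
or in $L^1$. His proof reduces the problem to Vitushkin's theorem, and
so to real algebraic geometry. We give a short direct proof, which uses
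one linear relation between point evaluations and the Schwarz lemma in
one variable. It allows complex parameters and needs holomorphy only on
a polydisc. Vitushkin's lower bound comes out as a by-product.

\medskip\noindent\textsc{R\'esum\'e.}
Nous red\'emontrons la minoration en $(N\log N)^{-l/s}$ d'Irigoyen pour
les familles analytiques \`a $N$ param\`etres. Une relation lin\'eaire
et le lemme de Schwarz remplacent toute la g\'eom\'etrie alg\'ebrique
r\'eelle, et redonnent aussi la minoration de Vitushkin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We ask how closely a compact set of smooth functions can be approached
by a family with a given number of parameters. For a compact set $K$ and
a subset $E$ of a normed space, the quantity to be bounded from below is
$$D(K,E)=\sup_{h\in K}\,\inf_{g\in E}\|h-g\|.$$
Let $I=[0,1]$, let $s\geq1$ be an integer, and write $l>0$ as
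$l=m+\alpha$ with $m$ an integer and $0<\alpha\leq1$. Our compact set is
$\Lambda_{l,s}=\Lambda_l(I^s)$. It consists of the functions on $I^s$
whose partial derivatives of order at most $m$ are bounded by $1$, and
whose partial derivatives $g$ of order $m$ satisfy
$|g(x)-g(y)|\leq\|x-y\|^\alpha$ for the Euclidean norm. Its
$\varepsilon$-entropy is of order $\varepsilon^{-s/l}$
(cf.~\cite{KT}). Throughout, $\log$ is the binary logarithm.

When $E$ is a vector space of dimension $N$, the best error is of order
$N^{-l/s}$. Vitushkin \cite{Vit} treated the sets $E$ parametrized by a
polynomial of degree $d$ in $N$ real variables, and obtained the lower
bound $(N\log d)^{-l/s}$ from his theory of variations of sets.
Warren \cite{War} later replaced that theory by a count of the sign
patterns of real polynomials. This count rests on a bound for the number
of connected components of an algebraic set, and finally on B\'ezout's
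theorem. It has remained the usual tool for such lower bounds; see for
instance \cite{Mal}.

\bigskip

Motivated by an inverse Sturm--Liouville problem, Irigoyen passed from
polynomials to entire functions. His main result
\cite[Th\'eor\`eme~1]{Iri} is the following.

\begin{pretheorem}[Irigoyen]\label{main}
Let $N\geq2$ and $A,u,v,b,t,d,B,r\geq1$. Let $f(x,\zeta)$ be entire in
$\zeta\in\mathbb C^N$ and continuous (resp.\ integrable) in $x\in I^s$,
and let $\|\cdot\|$ be the uniform (resp.\ $L^1$) norm on $I^s$. Suppose
that
$$\|f(\cdot,\zeta)\|\leq Ae^{uN^v}e^{bN^t(|\zeta_1|+\dots+|\zeta_N|)^d}
\qquad(\zeta\in\mathbb C^N).$$
Then there is $h\in\Lambda_{l,s}$ such that, for every
$\zeta\in\mathbb R^N$ with $\max_k|\zeta_k|\leq BN^r$,
$$\|h-f(\cdot,\zeta)\|\geq\frac{C}{(N\log N)^{l/s}},$$
where $C>0$ depends only on $l,s,A,u,v,b,t,d,B,r$.
\end{pretheorem}

The proof in \cite{Iri} estimates the Taylor coefficients of $f$ in $N$
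variables, cuts the series at a degree polynomial in $N$, and applies
Vitushkin's theorem. The latter is deduced from Warren's results, with
one argument for each norm. The sequel \cite{Iri2} refers back to this
proof, and we know of no other.

\bigskip

In Section~\ref{analytic} we prove Theorem~\ref{main} without truncating
$f$ and without the theorems of Vitushkin, Warren or B\'ezout. The idea
is as follows. If the family came close to many nearly orthogonal
functions, we would obtain many points $\zeta^j$, and holomorphic
functions $F_j$ each of which peaks at its own point. The points are so
numerous that a combination of the evaluations at them kills every
polynomial of low degree. By the Schwarz lemma this combination is then
very small on every holomorphic function of moderate size. But it is not
small on a power of a well chosen $F_j$.

The same argument gives Vitushkin's theorem (Section~\ref{poly}) and the
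variant of Theorem~\ref{main} that is used for the inverse problem
(Section~\ref{inverse}). Section~\ref{other} compares it with other
methods.

\bigskip

The ingredients have the following origins. Sums of small bumps with
arbitrary signs go back to Kolmogorov and Tikhomirov \cite{KT} and are
also used in \cite{War,Iri}. The choice of nearly orthogonal signs is
the Gilbert--Varshamov argument \cite{Gil}. R\'onyai, Babai and Ganapathy
\cite{RBG} bounded the number of \emph{zero} patterns by the dimension of
a space of polynomials, and theirs is the argument closest to ours.
Taking powers to make a matrix almost diagonal is a device we know from
Alon \cite{Alon}. Combining a linear relation with the Schwarz lemma is
standard in transcendence theory; compare the auxiliary functionals of
Waldschmidt \cite{Wal}. Our contribution is to put these together in
Lemma~\ref{peak}, and to observe that this lemma can replace the count of
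sign patterns.

\section{Analytic approximation}\label{analytic}

\subsection{Statement and proof of the theorem}

Consider the two polydiscs
$$\Delta=\{\zeta\in\mathbb C^N:\max_k|\zeta_k|\leq1\},\qquad
\Omega=\{\zeta\in\mathbb C^N:\max_k|\zeta_k|<2\}.$$
All the constants of Theorem~\ref{main} can be absorbed in a single bound
$M$, so we prove the following more general statement.

\begin{theorem}\label{general}
Let $N,M\geq1$. Let $f:I^s\times\Omega\to\mathbb C$ be integrable in $x$
and holomorphic in $\zeta$, with $\|f(\cdot,\zeta)\|_{L^1}\leq M$ on
$\Omega$. Then there is $h\in\Lambda_{l,s}\cap C^\infty$ such that, for
every $\zeta\in\Delta$,
$$\|h-f(\cdot,\zeta)\|_{L^1}\geq
\frac{c}{\bigl(N\log\log(4MN)\bigr)^{l/s}},$$
where $c>0$ depends only on $l$ and $s$.
\end{theorem}

\begin{proof}
We begin with a bound on the number of peaks.

\begin{lemma}\label{peak}
Let $p\geq1$ and $L\geq2$ be integers, and $T=2^p$. Let
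$\zeta^1,\dots,\zeta^T\in\Delta$, and let $F_1,\dots,F_T$ be holomorphic
on $\Omega$ and bounded by $2^{L-2}$. Suppose that
\begin{equation}\label{peaks}
|F_j(\zeta^j)|\geq1,\qquad
|F_i(\zeta^j)|\leq\tfrac12|F_j(\zeta^j)|\quad(i\neq j).
\end{equation}
Then $p<6N\log L$.
\end{lemma}

\begin{proof}
Suppose that $y=p/N\geq6\log L$, so that $y\geq6$ and $L\leq2^{y/6}$.
The polynomials of degree at most $pL$ on $\mathbb C^N$ form a space of
dimension
$$\binom{N+pL}{N}\leq\bigl(e(1+yL)\bigr)^N
\leq\bigl(e(1+y)2^{y/6}\bigr)^N<2^{yN}=T.$$
The $T$ evaluations at the points $\zeta^j$ are therefore linearly
dependent on this space. So there are $a_1,\dots,a_T$, not all zero, with
\begin{equation}\label{relation}
\sum_ja_jP(\zeta^j)=0\qquad\text{whenever }\deg P\leq pL.
\end{equation}
Normalize them so that $\max_j|a_j|\,|F_j(\zeta^j)|^p=1$, and let $i$ be
an index where the maximum is attained. By \eqref{peaks}, $|a_j|\leq1$
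for all $j$, and $|a_jF_i(\zeta^j)^p|\leq2^{-p}$ for $j\neq i$. Hence the
holomorphic function of one variable
$$\Phi(z)=\sum_ja_jF_i(z\zeta^j)^p\qquad(|z|<2)$$
satisfies $|\Phi|\leq2^p2^{p(L-2)}=2^{pL-p}$ and
\begin{equation}\label{lower}
|\Phi(1)|\geq1-(T-1)2^{-p}=2^{-p}.
\end{equation}
The coefficient of $z^k$ in $\Phi$ is $\sum_ja_jP_k(\zeta^j)$, where
$P_k$ is the homogeneous part of degree $k$ of the Taylor series of
$F_i^p$ at $0$. By \eqref{relation}, $\Phi$ vanishes at $0$ to order at
least $pL+1$. The Schwarz lemma gives
$$|\Phi(1)|\leq2^{-(pL+1)}\,2^{pL-p}=2^{-p-1},$$
which contradicts \eqref{lower}.
\end{proof}

Next we construct the functions to be approximated. Fix
$\varphi\in C^\infty(\mathbb R^s)$, nonnegative, with compact support in
$(0,1)^s$, positive at the centre of the cube, and with all partial
derivatives of orders $0,\dots,m+1$ bounded by $1/(2\sqrt s)$. Put
$\gamma=\int\varphi\in(0,1)$. This number depends only on $l$ and $s$.

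\begin{lemma}\label{family}
Let $p,n\geq1$ be integers with $n^s\geq25p$, and put $T=2^p$ and
$\eta=\gamma n^{-l}$. There are $h_1,\dots,h_T\in\Lambda_{l,s}\cap
C^\infty$ and step functions
$\sigma_1,\dots,\sigma_T:I^s\to\{\pm1\}$ such that
$$\int\sigma_jh_j=\eta,\qquad
\Bigl|\int\sigma_ih_j\Bigr|\leq\frac\eta3\quad(i\neq j).$$
\end{lemma}

\begin{proof}
Cut $I^s$ into the $q=n^s$ cubes $(\nu+I^s)/n$, where
$\nu\in\{0,\dots,n-1\}^s$. For $\varepsilon\in\{\pm1\}^q$, let
$\sigma_\varepsilon$ be equal to $\varepsilon_\nu$ on the cube of index
$\nu$, and let
\begin{equation}\label{bumps}
h_\varepsilon(x)=n^{-l}\sum_\nu\varepsilon_\nu\varphi(nx-\nu).
\end{equation}
The terms have disjoint supports, so the partial derivatives of
$h_\varepsilon$ of order $k\leq m+1$ are bounded by
$n^{k-l}/(2\sqrt s)$. This is less than $1$ for $k\leq m$. A partial
derivative $g$ of order $m$ satisfies
$$|g(x)-g(y)|\leq n^{-\alpha}\min(1,n\|x-y\|)\leq\|x-y\|^\alpha.$$
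Thus $h_\varepsilon\in\Lambda_{l,s}$. Moreover
$\int\sigma_\varepsilon h_{\varepsilon'}
=\eta\langle\varepsilon,\varepsilon'\rangle/q$.

Now draw $T$ sign vectors independently and uniformly. The scalar product
$S$ of two of them is a sum of $q$ independent signs, so
$$\mathbb P(|S|>q/3)\leq2e^{-q/9}\,\mathbb E\,e^{S/3}
=2e^{-q/9}\cosh(1/3)^q\leq2e^{-q/18}.$$
There are fewer than $T^2/2$ pairs, and
$T^2e^{-q/18}\leq(4e^{-25/18})^p<1$. So for some draw $|S|\leq q/3$ holds
for every pair.
\end{proof}

We can now prove the theorem. Let $L\geq2$ be an integer, to be fixed
below, and take
\begin{equation}\label{choice}
p=\lceil6N\log L\rceil,\qquad n=\lceil(25p)^{1/s}\rceil.
\end{equation}
Then $n\leq2(175N\log L)^{1/s}$. With $\mu=l/s$ and
$c_0=\gamma\,2^{-l}175^{-\mu}$, we get
\begin{equation}\label{eta}
\eta=\gamma n^{-l}\geq c_0(N\log L)^{-\mu}.
\end{equation}
Let $h_j,\sigma_j$ be given by Lemma~\ref{family}. Suppose that for every
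$j$ there is $\zeta^j\in\Delta$ with
$\|h_j-f(\cdot,\zeta^j)\|_{L^1}\leq\eta/9$. The functions
\begin{equation}\label{F}
F_i(\zeta)=\frac9{8\eta}\int_{I^s}\sigma_i(x)f(x,\zeta)\,dx
\end{equation}
are holomorphic\footnote{The function $f$ is jointly measurable, being
measurable in $x$ and continuous in $\zeta$. On a compact subset of
$\Omega$, Cauchy's formula bounds $|f(x,\zeta)|$ by a constant times the
mean of $|f(x,\cdot)|$ over a fixed torus in $\Omega$. This mean is
integrable in $x$ by Fubini's theorem, so the usual theorem on
holomorphic integrals applies.} on $\Omega$ and bounded by $9M/(8\eta)$.
They satisfy \eqref{peaks}, because
$$|F_j(\zeta^j)|\geq\tfrac98\bigl(1-\tfrac19\bigr)=1,\qquad
|F_i(\zeta^j)|\leq\tfrac98\bigl(\tfrac13+\tfrac19\bigr)=\tfrac12
\quad(i\neq j).$$
If $5M/\eta\leq2^L$, Lemma~\ref{peak} gives $p<6N\log L$, contrary to
\eqref{choice}. For such an $L$, one of the $h_j$ is therefore at
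distance more than $\eta/9$ from every $f(\cdot,\zeta)$,
$\zeta\in\Delta$.

It remains to fix $L$. Take
$L=\lceil2\log(5MN^\mu/c_0)+\mu^2\rceil\geq4$. By \eqref{eta} and the
inequality $\log\log L\leq\sqrt L$,
$$\log\frac{5M}\eta\leq\frac{L-\mu^2}2+\mu\sqrt L\leq L,$$
as required. Finally $L\leq c_1\log(4MN)$ for some $c_1=c_1(l,s)\geq1$,
so $\log L\leq(1+\log c_1)\log\log(4MN)$. By \eqref{eta}, the theorem
holds with $c=\frac19c_0(1+\log c_1)^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $I^s$ we have $\|\cdot\|_{L^1}\leq\|\cdot\|_\infty$. The uniform
hypothesis thus implies the $L^1$ hypothesis, and the $L^1$ conclusion
implies the uniform one. Apply Theorem~\ref{general} to
$f(x,BN^r\zeta)$, with
\begin{equation}\label{M}
M=A\exp\bigl(uN^v+bN^t(2BN^{r+1})^d\bigr).
\end{equation}
Put $\kappa=v+t+d(r+1)$ and $A'=\log(8A)+2u+2b(2B)^d$. Then
$\log(4MN)\leq A'N^\kappa$. Since $N\geq2$, it follows that
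$\log\log(4MN)\leq(\kappa+\log A')\log N$. This proves the theorem, with
$C=c\,(\kappa+\log A')^{-l/s}$.
\end{proof}

\begin{remark}
The constant $C$ does not depend on $f$, so the same lower bound holds
for the infimum of $D(\Lambda_{l,s},E)$ over all the families $E$ of
Theorem~\ref{main}. It can be computed from $\gamma$ and the data; we
have not tried to match the numerical values given in \cite{Iri}. The
proof also shows that the bound holds for complex $\zeta$ with
$\max_k|\zeta_k|\leq BN^r$.
\end{remark}

\subsection{A derived result}

The extension to parameters in a half-plane
\cite[Th\'eor\`eme~2]{Iri} needs no new estimate.

\begin{corollary}
Fix $k\geq1$, and let $N\geq2$. Let $f(x,\zeta,w)$ be holomorphic in
$(\zeta,w)\in\mathbb C^N\times\{\operatorname{Re}z>0\}^k$ and continuous
(resp.\ integrable) in $x$, with
$$\|f(\cdot,\zeta,w)\|\leq Ae^{uN^v}e^{bN^t(\|\zeta\|_1^d+\|w\|_1^d)},$$
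where $\|\cdot\|_1$ is the sum of the moduli of the coordinates. Let
$0<a_1,\dots,a_k\leq BN^r$. Then some $h\in\Lambda_{l,s}$ satisfies
$\|h-f(\cdot,\zeta,w)\|\geq C(N\log N)^{-l/s}$ whenever all
$|\zeta_j|\leq BN^r$ and all $|w_i-a_i|\leq a_i/2$. Here $C>0$ depends
only on $k$ and the constants of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Write $\zeta=BN^r\zeta'$ and $w_i=a_i(1+w_i'/2)$. If $|w_i'|<2$, then
$\operatorname{Re}w_i>0$ and $|w_i|\leq2BN^r$. So Theorem~\ref{general}
applies to the $N+k$ variables $(\zeta',w')$, with $\log M$ bounded by a
polynomial in $N$.
\end{proof}

\section{Vitushkin's theorem by the same method}\label{poly}

For polynomial families the parameters need not be bounded, and the
Schwarz lemma is not needed.

\begin{theorem}[Vitushkin]
Let $N\geq1$ and $d\geq2$ be integers, and let
$f(x,\zeta)=\sum_{|k|\leq d}f_k(x)\zeta^k$ with $f_k\in L^1(I^s)$. There
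is $h\in\Lambda_{l,s}$ such that, for every $\zeta\in\mathbb C^N$,
$$\|h-f(\cdot,\zeta)\|_\infty\geq\|h-f(\cdot,\zeta)\|_{L^1}\geq
\frac{\gamma}{9\cdot2^l\,(175N\log d)^{l/s}}.$$
\end{theorem}

\begin{proof}
Take $L=d$ in \eqref{choice}. If the assertion fails, then by \eqref{eta}
each $h_j$ is within $\eta/9$ of some $f(\cdot,\zeta^j)$ in $L^1$. The
functions \eqref{F} satisfy \eqref{peaks} as before, and are now
polynomials of degree at most $L$. In the proof of Lemma~\ref{peak}, the
derivation of \eqref{relation} and \eqref{lower} uses neither the
position of the points nor the bound on the $F_i$. But \eqref{relation}
with $P=F_i^p$ says that $\Phi(1)=0$, which contradicts \eqref{lower}.
\end{proof}

\section{The form used in the inverse problem}\label{inverse}

This section is not needed for Theorem~\ref{main}. The reconstruction
formulas of Sturm--Liouville theory are quotients of entire functions. To
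handle them, \cite[Corollaires 1 and 2]{Iri} uses the fact that the
uniform lower bound survives when $f$ is multiplied by a factor in
$[0,1]$. This is obtained there from the sign patterns. We show that it
also follows from Lemma~\ref{peak}; we do not revisit the spectral part
of \cite{Iri}. The polynomial $P$ below is of the kind introduced by
Newman \cite{New}, and used to combine sign conditions by Beigel, Reingold
and Spielman \cite{BRS}.

\begin{proposition}\label{signs}
Let $q,J\geq1$ be integers, and let $g_1,\dots,g_q$ be holomorphic on
$\Omega$ and bounded by $2^J$. Suppose that for each
$\varepsilon\in\{\pm1\}^q$ there is $\zeta^\varepsilon\in\Delta$ at which
all the $\varepsilon_\nu g_\nu$ are real and at least $1$. Then
$q<6N\log(4qJ^2)$.
\end{proposition}

\begin{proof}
Let $P(y)=\prod_{k=0}^{J-1}(y+2^k)$. If $1\leq y\leq2^J$, then
$P(y)\geq1$ and $|P(-y)|\leq P(y)/3$. Indeed each ratio
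$|2^k-y|/(2^k+y)$ is at most $1$, and it is at most $1/3$ when
$2^k\leq y\leq2^{k+1}$. So the $2^q$ functions
$F_\varepsilon=\prod_\nu P(\varepsilon_\nu g_\nu)$ satisfy \eqref{peaks}
at the points $\zeta^\varepsilon$. They are bounded by $2^{qJ(J+1)}$, and
Lemma~\ref{peak} applies with $p=q$ and $L=4qJ^2$.
\end{proof}

\begin{corollary}
In the uniform case of Theorem~\ref{main}, suppose that $f$ is real for
real $\zeta$. After reducing $C$, one can choose $h\in\Lambda_{l,s}$ so
that
$$\|h-\rho f(\cdot,\zeta)\|_\infty\geq C(N\log N)^{-l/s}$$
for every real $\zeta$ with $\max_k|\zeta_k|\leq BN^r$ and every
continuous $\rho:I^s\to[0,1]$.
\end{corollary}

\begin{proof}
Let $x_\nu$ be the centres of the $q=n^s$ cubes used in \eqref{bumps},
and let $M$ be as in \eqref{M}. Put
$$\theta=\tfrac12n^{-l}\varphi(\tfrac12,\dots,\tfrac12),\qquad
g_\nu(\zeta)=f(x_\nu,BN^r\zeta)/\theta,\qquad
J=\lceil\log(M/\theta)\rceil.$$
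Then $\log(4qJ^2)\leq K\log(qN)$, with $K$ depending only on the
constants of Theorem~\ref{main}. Hence the conclusion of
Proposition~\ref{signs} fails as soon as $q>K'N\log N$, for some
$K'=K'(K)\geq1$. Take the least such $n$, so that
$n\leq2(K'N\log N)^{1/s}$.

There is then an $\varepsilon$ such that, for every admissible real
$\zeta$, some $\nu$ satisfies $\varepsilon_\nu f(x_\nu,\zeta)<\theta$.
This inequality persists when $f$ is multiplied by $\rho$. Since
$\varepsilon_\nu h_\varepsilon(x_\nu)=2\theta$, we get
$\|h_\varepsilon-\rho f(\cdot,\zeta)\|_\infty>\theta$.
\end{proof}

\section{Other methods}\label{other}

One might try to prove Theorem~\ref{general} by entropy alone. Cauchy's
estimates make $\zeta\mapsto f(\cdot,\zeta)$ Lipschitz on $\Delta$, and
one can cover $\Delta$ by small balls. This yields only the order
$(N\log(4MN))^{-l/s}$, which loses a power of $N$ in
Theorem~\ref{main}. The second logarithm is the essential point. It
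appears in Lemma~\ref{peak} because $\log M$ plays the part of a degree.

Warren's method, for its part, gives something that ours does not. It
counts sign patterns with no margin and no bound on the values. Combined
with Khovanskii's estimates, it also applies to quasi-polynomials with
unbounded real parameters, as in the last section of \cite{Iri}. Neither
feature is needed for Theorem~\ref{main}.

\end{document}
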